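\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\providecommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[Stokes systems with partially VMO coefficients]{Boundary mixed-norm estimates for non-stationary Stokes systems with partially VMO coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove local boundary $L_{s,q}$-estimates, with no pressure term, for the Hessian of solutions to non-divergence form Stokes systems with the Lions boundary conditions. The coefficients may be merely measurable in time and in one spatial direction, except for the diagonal coefficient in that direction, which has small mean oscillation in $x$. The direction may change from cylinder to cylinder and is normal at the boundary. Layered scalar viscosities and arbitrary jumps across an interior interface are also allowed. The boundary may be curved, and for $q>d/2$ it need only be of class $W^{3-1/q}_q$, which is sharp in this scale. We then show that the scalar theory does not carry over in full: for a diagonal matrix depending on $x_d$ alone, the estimate can fail for all $s$ and $q$.
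\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns local boundary estimates in the mixed-norm spaces $L_{s,q}$ for the time-dependent Stokes system
\begin{equation}\label{stokes}
u_t-a_{ij}(t,x)D_{ij}u+\nabla p=f,\quad \Div u=g\quad\text{in }(-1,0)\times\Omega_1,
\end{equation}
with the Lions boundary conditions
\begin{equation}\label{lions}
u\cdot n=0,\quad n_i(D_iu_j-D_ju_i)=0\quad\text{on }(-1,0)\times\Gamma,\quad j=1,\ldots,d.
\end{equation}
Here $\Omega_1\subset\bR^d$, $d\ge2$, and $n$ is the unit normal to a portion $\Gamma$ of $\partial\Omega_1$. When $\Omega_1$ is the half-ball $B_1^+$ and $\Gamma$ is its flat side, \eqref{lions} means that $u_d=D_du_k=0$ for $k<d$. The matrix $a=(a_{ij})$ is measurable and symmetric, and for some $\nu\in(0,1)$,
\begin{equation}\label{ell}
\nu|\xi|^2\le a_{ij}(t,x)\xi_i\xi_j\le\nu^{-1}|\xi|^2\quad\text{for all }\xi\in\bR^d.
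\end{equation}
In the half-ball, Dong, Kim, and Phan \cite{DKP} bounded $D^2u$ locally by $f$, $Dg$, and $u$ when $a$ is close in the mean, on every small cylinder, to a function of $t$. We study what happens when $a$ is also rough in one spatial direction.

We call a symmetric matrix $\hat a$ on $\bR^{d+1}$ \emph{admissible} if it satisfies \eqref{ell}, is a measurable function of $(t,x\cdot e)$ for some unit vector $e$, and is of one of the following types:
\begin{itemize}
\item[(a)] $\hat a_{ij}e_ie_j$ depends only on $t$;
\item[(b)] $\hat a_{ij}=\mu(x\cdot e)\delta_{ij}$ for a scalar function $\mu$;
\item[(c)] $\hat a$ is constant on each side of a hyperplane $\{x\cdot e=\text{const}\}$.
\end{itemize}
Below, $(h)_Q$ is the average of $h$ over $Q$. The rest of the notation is in Section \ref{sec-not}.

\begin{assumption}[$\delta$]\label{ass}
There is $R_0\in(0,1/4)$ such that the following holds whenever $t_0\in(-1,0]$, $r\in(0,R_0)$, and $B_r(x_0)\subset B_2$.
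\begin{itemize}
\item[(i)] If $B_r(x_0)\subset\bR^d_+$, then $(|a-\hat a|)_{Q_r(t_0,x_0)}\le\delta$ for some admissible $\hat a$.
\item[(ii)] If $x_0\in\partial\bR^d_+$, then $(|a-\hat a|)_{Q^+_r(t_0,x_0)}\le\delta$ for some admissible $\hat a$ of type (a) or (b) with $e=e_d$.
\end{itemize}
\end{assumption}

The matrix $\hat a$, its type, and its direction may depend on the cylinder. We describe the domain by a chart $\Phi\in W^3_\rho(B_2^+)^d$, $\rho>d/2$, such that
\begin{equation}\label{chart}
|D\Phi-I|\le\delta\ \text{ in }B_2^+,\qquad D_k\Phi\cdot D_d\Phi=0\ \text{ on }\{y_d=0\},\quad k<d.
\end{equation}
We set $\Omega_r=\Phi(B_r^+)$, $\Gamma=\Phi(B_1\cap\{y_d=0\})$, and $\hQ_r=(-r^2,0)\times\Omega_r$. The flat case is $\Phi(y)=y$. Our main result is the following.

\begin{theorem}\label{main}
Let $s,q\in(1,\infty)$, $q_0\in(1,\min\{s,q\}]$, and $\rho\in[q,\infty)$ with $\rho>d/2$. There is $\delta=\delta(d,\nu,s,q,q_0)\in(0,1/2)$ with the following property. Suppose that $\Phi\in W^3_\rho(B_2^+)^d$ satisfies \eqref{chart} and that $a(t,\Phi(y))$ satisfies Assumption \ref{ass} $(\delta)$. Let $u\in W^{0,2}_{q_0}(\hQ_1)^d\cap L_{s,1}(\hQ_1)^d$ solve \eqref{stokes}--\eqref{lions} with $f,Dg\in L_{s,q}(\hQ_1)^d$. Then $D^2u\in L_{s,q}(\hQ_{1/2})$ and, for $m\in\{1,q\}$,
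\begin{equation}\label{main-est}
\begin{split}
\norm{D^2u}_{L_{s,q}(\hQ_{1/2})}&\le N\Big[\norm{f}_{L_{s,q}(\hQ_1)}+\norm{Dg}_{L_{s,q}(\hQ_1)}\Big]\\
&\quad+NR_0^{-2-d/m+d/q}\norm{u}_{L_{s,m}(\hQ_1)},
\end{split}
\end{equation}
where $N$ depends only on $d,\nu,s,q,q_0,\rho$, and $\norm{D^2\Phi}_{W^1_\rho(B_2^+)}$.
\end{theorem}

\begin{remark}
(i) The main theorem of \cite{DKP} is the case where $\Phi(y)=y$ and every $\hat a$ depends only on $t$. We assume no integrability of $u_t$ or $p$. The proof also gives the interior estimate, under condition (i) of Assumption \ref{ass} alone.

(ii) Suppose that the domain is locally $\{x_d>\varphi(x')\}$, where $\varphi\in W^{3-1/\rho}_\rho$, $\varphi(0)=0$, and $D\varphi(0)=0$. The trace theorem gives $\Phi\in W^3_\rho$ with $\Phi(y',0)=(y',\varphi(y'))$ and $D_d\Phi(y',0)=(-D\varphi(y'),1)$. Since $D\Phi$ is continuous, \eqref{chart} holds after a dilation. Smallness of the mean oscillation in $x$ is preserved by $\Phi$. Thus the theorem includes the boundary Hessian estimate of \cite{DKw2}, where the boundary is $C^{2,1}$. The condition $\rho\ge q$ cannot be weakened, by Proposition \ref{sharp}. We make no such claim about the condition $\rho>d/2$.
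\end{remark}

For a scalar parabolic equation, the $W^{1,2}_q$ theory is available both when $\hat a_{ij}e_ie_j$ depends only on $t$ and when it depends only on $x\cdot e$; see \cite{KK,D1,D2}, and \cite{Kr09} for the idea of a variable direction. Type (a) is the whole first class, whereas types (b) and (c) are only part of the second. One would like to have Theorem \ref{main} for the whole second class. This is impossible, even if the pressure is allowed on the right-hand side.

\begin{theorem}\label{counter}
Let $d\ge2$. There are $\nu\in(0,1)$ and a diagonal matrix $a=a(x_d)$, which takes four values and satisfies \eqref{ell}, with the following property. The system \eqref{stokes} in $Q_1^+$ has solutions $(u^k,p^k)\in W^{1,2}_\infty(Q_1^+)^d\times W^{0,1}_\infty(Q_1^+)$, with $f=f^k$ and $g=0$, which vanish near $\{x_d=0\}$ and satisfy
\[
\norm{D^2u^k}_{L_1(Q_{1/2}^+)}\ge1,\qquad \big\||u^k|+|Du^k|+|p^k|+|f^k|\big\|_{L_\infty(Q_1^+)}\to0\quad\text{as }k\to\infty.
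\]
\end{theorem}

The $L_q$-estimate for general non-divergence form systems with partially VMO coefficients is listed as an open problem in \cite[Section 3]{D3}. A small change in our example shows that it fails as well; see Remark \ref{systems}.

Estimates without the pressure depend strongly on the boundary conditions. They fail under the no-slip condition \cite{CK}, and for second derivatives they fail under the Navier condition with positive friction on a flat boundary \cite{CLT1}. For variable coefficients, the interior estimate is due to Dong and Phan \cite{DP}. After \cite{DKP}, Dong and Kwon lowered the a priori integrability of $D^2u$ to $L_{q_0}$ and proved weighted solvability results \cite{DKw1}. They then treated $C^{2,1}$ boundaries, assuming $u_t\in L_{q_0}$ \cite{DKw2}. All these papers require small mean oscillation of $a$ in every spatial direction. For $a_{ij}=\delta_{ij}$ and Navier conditions on curved boundaries, Chen, Liang, and Tsai \cite{CLT2} obtained gradient estimates without the pressure and higher-order estimates with it. In the stationary case, coefficients measurable in one direction were treated for divergence form systems in \cite{DK19}, and boundaries of low regularity with Navier conditions in \cite{BS}. To our knowledge, Theorem \ref{main} is new for each of the types (a)--(c), already in the interior.

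The argument of \cite{DKP} rests on the parabolic equation for the vorticity. This equation is no longer closed when the frozen coefficients depend on $x_d$, so we proceed differently, in three steps. First, we prove an $L_2$-estimate for admissible matrices and extend it to all exponents. For this we use that, at a fixed tangential frequency, the Stokes system is a smoothing perturbation of a scalar equation. Second, we show that global estimates imply local ones without the pressure. Third, we pass to general coefficients by a level set argument. The time derivative gains no local integrability, but it enters this argument with a small factor and can be absorbed globally. This gives the following solvability result, from which Theorem \ref{main} follows by localizing once more.

\begin{theorem}\label{global}
Let $s,q\in(1,\infty)$. There is $\delta=\delta(d,\nu,s,q)\in(0,1)$ with the following property. Let $R_0>0$ and $J=(t_1,t_2)$ with $t_2-t_1\le\delta R_0^2$. Suppose that for all $z_0\in(t_1,t_2]\times\bR^d$ and $r\in(0,R_0)$ there is an admissible $\hat a$ with $(|a-\hat a|)_{Q_r(z_0)}\le\delta$. Then for any $f\in L_{s,q}(J\times\bR^d)^d$, the problem
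\[
u_t-a_{ij}D_{ij}u+\nabla p=f,\quad\Div u=0\quad\text{in }J\times\bR^d,\qquad u(t_1,\cdot)=0,
\]
has a unique solution $(u,\nabla p)$ with $u,Du,D^2u,u_t,\nabla p\in L_{s,q}(J\times\bR^d)$, and
\[
\big\||u_t|+|D^2u|+|\nabla p|\big\|_{L_{s,q}(J\times\bR^d)}\le N(d,\nu,s,q)\norm{f}_{L_{s,q}(J\times\bR^d)}.
\]
\end{theorem}

Section \ref{sec-pre} contains the notation and some known estimates. Section \ref{sec-layer} deals with admissible matrices, and Section \ref{sec-loc} with localization. Theorems \ref{global}, \ref{main}, and \ref{counter} are proved in Sections \ref{sec-global}, \ref{sec-main}, and \ref{sec-counter}, respectively.

\section{Notation and preliminary estimates}\label{sec-pre}

\subsection{Notation}\label{sec-not}
We write $x=(x',x_d)$ and $Q_r(t_0,x_0)=(t_0-r^2,t_0)\times B_r(x_0)$. The center is omitted when it is the origin, and a superscript $+$ denotes the intersection with $\{x_d>0\}$. For an interval $J$, we set
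\[
L_{s,q}(J\times\Omega)=L_s(J;L_q(\Omega)),\qquad W^{0,k}_q(J\times\Omega)=L_q(J;W^k_q(\Omega)),
\]
and $W^{1,2}_q=\{u\in W^{0,2}_q:u_t\in L_q\}$. For a matrix $b$ and a tensor $U=(U_{ijk})$, $bU$ is the vector with components $b_{ij}U_{ijk}$. Thus $aD^2u=a_{ij}D_{ij}u$. Throughout the paper,
\[
b=a-I,\qquad\hat b=\hat a-I.
\]

Let $u\in W^{0,2}_{q_0}(J\times\Omega)^d$ and $f\in L_{q_0}(J\times\Omega)^d$. We say that $u_t-aD^2u+\nabla p=f$ in $J\times\Omega$ if
\begin{equation}\label{weak}
\int_J\big[\psi'u+\psi(aD^2u+f)\big]\,dt\quad\text{is a gradient in $\Omega$ for each }\psi\in C_0^\infty(J).
\end{equation}
This is the case if the equation holds with some distribution $p$. The conditions \eqref{lions} are understood in the sense of traces for a.e.\ $t$.

Let $P=I-\nabla\Delta^{-1}\Div$ be the Leray projection in $\bR^d$, and set
\[
HF(t)=\int_{-\infty}^te^{(t-t')\Delta}F(t')\,dt',\qquad T=D^2HP,\qquad\cR=D^2\Delta^{-1}.
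\]
It is classical that $P$, $\cR$, $D^2H$, and hence $T$, are bounded on $L_{s,q}(\bR^{d+1})$ for $s,q\in(1,\infty)$. They are \emph{causal}: for each $t_0$, they preserve the space of functions vanishing for $t<t_0$. A causal operator acts on $L_{s,q}(J\times\bR^d)$ by zero extension and restriction, and this action respects composition. If $u=HPF$ and $\nabla p=(I-P)F$, then
\begin{equation}\label{repr}
D^2u=TF,\qquad u_t-aD^2u+\nabla p=(I-bT)F,\qquad\Div u=0.
\end{equation}
Solving the Stokes system therefore amounts to inverting $I-bT$.

\subsection{Auxiliary estimates}
We call a bounded operator $S$ on a Banach space $X$ \emph{$K$-stable} if
\[
\norm{F}_X\le K\norm{(I-\theta S)F}_X\quad\text{for all }F\in X,\ \theta\in[0,1].
\]
In the next lemma, $X$ and $Y$ are weighted or mixed-norm Lebesgue spaces on the same set.

\begin{lemma}\label{cont}
Let $S$ be $K$-stable on $X$, and let $\theta\in[0,1]$.
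\begin{itemize}
\item[(i)] The operator $I-\theta S$ is invertible. If $S$ is causal, so is the inverse.
\item[(ii)] If $S$ is also $K$-stable on $Y$, the two inverses agree on $X\cap Y$.
\item[(iii)] If $\norm{S'}\le1/(2K)$, then $S+S'$ is $2K$-stable on $X$.
\item[(iv)] If $S=bT$ and $X=L_{s,q}(J\times\bR^d)$, then $Tb$ is $N(d,\nu,s,q,K)$-stable on $X$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) and (ii), apply the method of continuity in $X$, in the subspace of functions vanishing for $t<t_0$, and in $X\cap Y$. Part (iii) is the triangle inequality. Part (iv) follows from $(I-\theta Tb)^{-1}=I+\theta T(I-\theta bT)^{-1}b$.
\end{proof}

For the following scalar estimate, see \cite{Kr08} when $a=a(t)$ and \cite[Theorem 3.2]{D1} when $a=a(x_n)$. The case $n=1$ follows from the case $n=2$ by taking $w(t,x_2)\psi(\varepsilon x_1)$ and letting $\varepsilon\to0$.

\begin{theorem}\label{scalar}
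Let $n\ge1$, $r\in(1,\infty)$, and $\lambda\ge0$. Let $a$ be a symmetric $n\times n$ matrix which satisfies \eqref{ell} and depends only on $t$ or only on $x_n$. Then for $w\in W^{1,2}_r(\bR^{n+1})$,
\[
\norm{w_t}_{L_r}+\norm{D^2w}_{L_r}+\lambda\norm{w}_{L_r}\le N(n,\nu,r)\norm{w_t-a_{ij}D_{ij}w+\lambda w}_{L_r}.
\]
\end{theorem}

Let $B$ be a ball with radius in $[1/2,1]$. We use the standard inequalities
\begin{equation}\label{GN}
\begin{split}
\norm{u}_{W^2_r(B)}&\le N\norm{D^2u}_{L_r(B)}+N\norm{u}_{L_1(B)},\\
\norm{u}_{L_r(B)}&\le\varepsilon\norm{D^2u}_{L_r(B)}+N\varepsilon^{-\frac d2(1-\frac1r)}\norm{u}_{L_1(B)},\quad\varepsilon\in(0,1],
\end{split}
\end{equation}
and the following variant, which will control the terms produced by a curved boundary.

\begin{lemma}\label{interp}
Let $\rho>\max\{1,d/2\}$ and $1\le k\in L_\rho(B)$. There are $\beta,\vartheta\in(0,1)$, depending only on $d$ and $\rho$, such that if $1<r\le r_1\le\rho$ and $1/r-1/r_1\le\beta$, then
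\[
\big\|k^{1/2}|Du|+k|u|\big\|_{L_{r_1}(B)}\le N\big(d,\rho,\norm{k}_{L_\rho(B)}\big)\norm{u}_{W^2_r(B)}^{\vartheta}\norm{u}_{L_1(B)}^{1-\vartheta}.
\]
\end{lemma}

\begin{proof}
Define $\beta$ by $2d\beta=1-d/(2\rho)$, and let $1/m_j=1/r_1-(2-j)/(2\rho)$ for $j=0,1$. By H\"older's inequality, it is enough to bound $D^ju$ in $L_{m_j}(B)$. We have $2-j-d(1/r-1/m_j)\ge d\beta$. Extend $u$ to $\bR^d$ and compare it with its mollification at scale $\varepsilon\in(0,1]$ by an even kernel. Young's inequality gives
\[
\norm{D^ju}_{L_{m_j}(B)}\le N\varepsilon^{d\beta}\norm{u}_{W^2_r(B)}+N\varepsilon^{-d-1}\norm{u}_{L_1(B)}.
\]
It remains to optimize in $\varepsilon$.
\end{proof}

\section{Stokes systems with layered coefficients}\label{sec-layer}

In this section we show that $\hat bT$ is stable on every $L_r(\bR^{d+1})$, $1<r<\infty$, when $\hat a$ is admissible. Each of the three types is preserved by translations, orthogonal changes of coordinates, parabolic dilations, and the maps $\hat a\mapsto\theta\hat a+(1-\theta)I$, $\theta\in[0,1]$. We may therefore take $e=e_d$. We write $y=x_d$ and $c=\hat a_{dd}$.

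\begin{lemma}\label{L2}
If $\hat a$ is admissible, then $\hat bT$ is $N(d,\nu)$-stable on $L_2(\bR^{d+1})$.
\end{lemma}

\begin{proof}
It suffices to treat $\theta=1$. By density, let $F$ be a Schwartz function whose spatial frequencies avoid a neighborhood of the origin. Then $u=HPF$ is a divergence-free Schwartz function. Set
\[
f=P(u_t-\hat aD^2u)=P(I-\hat bT)F.
\]
Since $F=(I-\hat bT)F+\hat bD^2u$, we only need to prove that
\begin{equation}\label{L2est}
\norm{D^2u}_{L_2}\le N\norm{f}_{L_2}.
\end{equation}

\noindent{\bf Type (a)}: As in \cite{D1,DKP}, we use a divergence form. Let $\tilde a_{id}=2\hat a_{id}$ and $\tilde a_{di}=0$ for $i<d$, and $\tilde a_{ij}=\hat a_{ij}$ otherwise. Then $\hat aD^2u=D_i(\tilde a_{ij}D_ju)$, and $\tilde a$ has the same quadratic form as $\hat a$. Testing $f$ with the divergence-free field $-\Delta_{x'}u$ gives
\[
\nu\norm{DD_{x'}u}_{L_2}^2\le\sum_{k<d}\int\tilde a_{ij}D_{jk}u\cdot D_{ik}u=-\int f\cdot\Delta_{x'}u.
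\]
Hence $\norm{DD_{x'}u}_{L_2}\le N\norm{f}_{L_2}$. Testing with $-D_d^2u$ gives $\nu\norm{D_d^2u}_{L_2}\le\norm{f}_{L_2}+N\norm{DD_{x'}u}_{L_2}$, and \eqref{L2est} follows.

\noindent{\bf Type (b)}: Testing with $-\Delta u$ gives $\int\mu|\Delta u|^2=-\int f\cdot\Delta u$, which implies \eqref{L2est}.

\noindent{\bf Type (c)}: Let the interface be $\{y=0\}$, and define $p$ by $u_t-\hat aD^2u+\nabla p=f$. By Theorem \ref{scalar}, it is enough to show that $\norm{\nabla p}_{L_2}\le N\norm{f}_{L_2}$. We take the Fourier transform in $(t,x')$, keep the same letters for the transformed functions, and fix the dual variables $(\tau,\xi)$. By scaling, we may assume that $|\xi|=1$. The operator $\partial_t-\hat a_{ij}D_{ij}$ becomes
\[
\cL=i\tau+\alpha-2i\beta D_y-cD_y^2,\qquad\alpha=\sum_{j,k<d}\hat a_{jk}\xi_j\xi_k,\quad\beta=\sum_{j<d}\hat a_{jd}\xi_j.
\]
Let $v=u_d$ and $h=f_d$. Since $u$ and $f$ are divergence free,
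\begin{equation}\label{vp}
\cL v=h-p',\qquad\cL(v')=h'-p,\qquad\norm{h}_{W^1_2(\bR)}\le N\norm{f}_{L_2(\bR)}.
\end{equation}
It follows that $p''=p$ for $y\ne0$. As $p\in W^1_2(\bR)$, we get $p=p(0)e^{-|y|}$. It remains to bound $p(0)$.

We use the subscripts $\pm$ for the values on $\{\pm y>0\}$. Let $w_\pm$ be the square root of $c_\pm(\alpha_\pm+i\tau)-\beta_\pm^2$ with positive real part, and let
\[
\lambda_\pm=\frac{w_\pm\mp i\beta_\pm}{c_\pm},\qquad\mu_\pm=\frac{w_\pm\pm i\beta_\pm}{c_\pm}.
\]
Because $c\alpha-\beta^2\ge\nu^2$, the real parts and moduli of these four numbers are comparable to $(1+|\tau|)^{1/2}$. On $\{\pm y>0\}$ we have $\cL=-c_\pm(D_y\mp\lambda_\pm)(D_y\pm\mu_\pm)$. Therefore the functionals
\[
I_\pm(\phi)=\frac1{c_\pm}\int_{\{\pm y>0\}}e^{-\lambda_\pm|y|}\phi(y)\,dy
\]
satisfy $I_\pm(\cL\phi)=\pm\phi'(0)+\mu_\pm\phi(0)$. Consequently,
\[
I_+(\cL(v'))+I_-(\cL(v'))=(\mu_++\mu_-)v'(0)=\mu_-I_+(\cL v)-\mu_+I_-(\cL v).
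\]
Substituting \eqref{vp}, we obtain
\begin{equation}\label{Zp}
Zp(0)=I_+(h')+I_-(h')-\mu_-I_+(h)+\mu_+I_-(h),
\end{equation}
where
\[
Z=\frac{1+\mu_-}{c_+(1+\lambda_+)}+\frac{1+\mu_+}{c_-(1+\lambda_-)}
=\frac{\sum_\pm(c_\pm+\alpha_\pm+i\tau+2w_\pm)}{c_+c_-(1+\lambda_+)(1+\lambda_-)}.
\]
The last numerator has real part at least $4\nu$. Its imaginary part has modulus at least $2|\tau|$, since $\operatorname{Im}w_\pm$ has the sign of $\tau$. Hence $|Z|\ge1/N$. The right-hand side of \eqref{Zp} is bounded by $N\norm{h'}_{L_2}+N\norm{h}_{L_\infty}$. Thus $|p(0)|\le N\norm{f}_{L_2(\bR)}$, and Plancherel's theorem completes the proof.
\end{proof}

The next proposition reduces all exponents to the exponent $2$. The use of exponential weights in its proof goes back to Combes and Thomas \cite{CT}.

\begin{proposition}\label{extra}
Let $\hat a=\hat a(t,x_d)$ be symmetric and satisfy \eqref{ell}, and let $c=\hat a_{dd}$ depend only on $t$ or only on $x_d$. If $\hat bT$ is $K$-stable on $L_2(\bR^{d+1})$, then it is $N(d,\nu,r,K)$-stable on $L_r(\bR^{d+1})$ for every $r\in(1,\infty)$.
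\end{proposition}

\begin{proof}
The hypotheses are inherited by $\theta\hat a+(1-\theta)I$. It is thus enough to show that $A=(I-\hat bT)^{-1}$ satisfies $\norm{AF}_{L_r}\le N\norm{F}_{L_r}$ for $F\in L_2\cap L_r$.

\noindent{\bf Step 1}: We split off a scalar part. Let $\Pi=\diag(1,\ldots,1,0)$ and
\[
(T_0F)_{ijk}=\delta_{id}\delta_{jd}(\Pi D_d^2HF)_k,\qquad E=\hat b(T-T_0).
\]
If $F=w_t-\Delta w$, then
\[
(I-\theta\hat bT_0)F=(I-\Pi)F+\Pi\big(w_t-\Delta_{x'}w-(1-\theta+\theta c)D_d^2w\big).
\]
By Theorem \ref{scalar}, $\hat bT_0$ is stable on every $L_r$. Hence $G=(I-\hat bT_0)^{-1}$ is bounded on every $L_r$, and so is $E$. Iterating the identities $A=G+GEA=G+AEG$ in $L_2$, we find
\[
A=\sum_{j=0}^3(GE)^jG+GWG,\qquad W=EGEAEGE.
\]
We are left with estimating $W$.

\noindent{\bf Step 2}: We fix the tangential frequency. After the Fourier transform in $x'$, the operators $T$, $T_0$, and $E$ become families $T(\xi)$, $T_0(\xi)$, and $E(\xi)$ acting on functions of $z=(t,y)\in\bR^2$. Let $1/2\le|\xi|\le2$ and
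\[
\Gamma_\xi(t,y)=1_{t>0}(4\pi t)^{-1/2}e^{-y^2/(4t)-|\xi|^2t}.
\]
The nonzero entries of $T_0(\xi)$ are convolutions with $D_y^2\Gamma_\xi$. With $\zeta=(\xi,\eta)$, the symbol of $T-T_0$ is $m_{ij}(\zeta)/(i\tau+|\zeta|^2)$, where
\[
m_{ij}(\zeta)=-\zeta_i\zeta_j\big(I-|\zeta|^{-2}\zeta\otimes\zeta\big)+\delta_{id}\delta_{jd}\eta^2\Pi.
\]
The terms containing $\eta^4$ cancel in the polynomial $|\zeta|^2m_{ij}$. Dividing it by $\eta^2+|\xi|^2$, we see that $m_{ij}$ is a combination of $1$, $\eta$, $|\zeta|^{-2}$, and $\eta|\zeta|^{-2}$, with coefficients polynomial in $\xi$. Hence the kernel of $T(\xi)-T_0(\xi)$ is a combination, with coefficients smooth in $\xi$, of
\[
\Gamma_\xi,\quad D_y\Gamma_\xi,\quad\Gamma_\xi*_ye^{-|\xi||y|},\quad D_y\Gamma_\xi*_ye^{-|\xi||y|}.
\]
These four kernels and all their $\xi$-derivatives belong to $L_1\cap L_{4/3}(\bR^2)$ after multiplication by $e^{|z|/10}$, uniformly in $\xi$. After the same multiplication, $|z|D_y^2\Gamma_\xi$ and $D_\xi^\alpha D_y^2\Gamma_\xi$, $\alpha\ne0$, belong to $L_1(\bR^2)$; the latter contain a factor $t$.

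For $\gamma\in\bR^2$ with $|\gamma|\le1/20$, let $L_r^\gamma$ be the space with the norm $\norm{e^{\gamma\cdot z}F}_{L_r(\bR^2)}$. Conjugation by $e^{\gamma\cdot z}$ multiplies a convolution kernel by $e^{\gamma\cdot z}$, and $|e^{\gamma\cdot z}-1|\le|\gamma||z|e^{|\gamma||z|}$. Young's inequality therefore gives two facts.
\begin{itemize}
\item[(1)] The operator $E(\xi)$ maps $L^\gamma_{r}$ to $L^\gamma_{r_1}$ whenever $1\le r\le r_1\le\infty$ and $1/r-1/r_1=1/4$.
\item[(2)] For $1<r<\infty$, the operators $T(\xi)$ and $T_0(\xi)$ are bounded on $L_r^\gamma$. Conjugation by $e^{\gamma\cdot z}$ changes them by at most $N|\gamma|$ in the operator norm of $L_r(\bR^2)$.
\end{itemize}
In both cases the operators are smooth in $\xi$, with bounds uniform in $\gamma$.

Test the hypothesis on functions whose Fourier transforms in $x'$ concentrate at a point $\xi$. By continuity in $\xi$, we see that $\hat bT(\xi)$ is $K$-stable on $L_2(\bR^2)$. By Theorem \ref{scalar} with $n=1$ and $\lambda=|\xi|^2$, the operator $\hat bT_0(\xi)$ is stable on $L_r(\bR^2)$ for $r=4/3,2,4$. Thus $A$ and $G$ correspond to the families $A(\xi)=(I-\hat bT(\xi))^{-1}$ and $G(\xi)=(I-\hat bT_0(\xi))^{-1}$. By (2) and Lemma \ref{cont} (ii), (iii), there is $\kappa=\kappa(d,\nu,K)\in(0,1/40)$ such that, for $|\gamma|\le2\kappa$, $A(\xi)$ is bounded on $L_2^\gamma$ and $G(\xi)$ is bounded on $L^\gamma_{4/3}$ and $L^\gamma_4$. As inverses of smooth families, they are smooth in $\xi$. The chain
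\[
L_1^\gamma\xrightarrow{E}L_{4/3}^\gamma\xrightarrow{G}L_{4/3}^\gamma\xrightarrow{E}L_2^\gamma\xrightarrow{A}L_2^\gamma\xrightarrow{E}L_4^\gamma\xrightarrow{G}L_4^\gamma\xrightarrow{E}L_\infty^\gamma
\]
and the product rule now give
\begin{equation}\label{Wxi}
\norm{D_\xi^\alpha W(\xi)}_{L_1^\gamma\to L_\infty^\gamma}\le N(d,\nu,K,\alpha),\qquad1/2\le|\xi|\le2,\quad|\gamma|\le2\kappa.
\end{equation}

\noindent{\bf Step 3}: We sum over the frequencies. Choose a real $\varphi\in C_0^\infty(\{1/2<|\xi|<2\})$ with $\sum_{j\in\mathbb Z}\varphi^2(2^{-j}\xi)=1$ for $\xi\ne0$. Let $\varphi_j$ be the multiplier in $x'$ with the symbol $\varphi(2^{-j}\xi)$. The operator $W\varphi_0$ is convolution in $x'$ with
\[
(2\pi)^{1-d}\int e^{ix'\cdot\xi}\varphi(\xi)W(\xi)\,d\xi.
\]
By \eqref{Wxi} and integration by parts, this operator maps $L_1^\gamma$ to $L_\infty^\gamma$ with norm at most $N(1+|x'|)^{-d-3}$. It therefore has a kernel in $(z,\bar z)$ bounded by $N(1+|x'|)^{-d-3}e^{-\gamma\cdot(z-\bar z)}$. The four choices $\gamma=(\pm\kappa,\pm\kappa)$ improve the last factor to $e^{-\kappa|z-\bar z|}$. Hence
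\[
|W\varphi_0F|\le N\cM F,
\]
where $\cM F$ is the supremum of the averages of $|F|$ over all parabolic cylinders containing the given point. The hypotheses, as well as $T$, $T_0$, and $\cM$, are invariant under parabolic dilations. So the same bound holds for every $W\varphi_j$. Since $W$ commutes with $\varphi_j$, the Littlewood--Paley theorem in $x'$ and the vector-valued maximal inequality (see \cite{St}) yield
\begin{align*}
\norm{WF}_{L_r}&\le N\Big\|\Big(\sum_j|W\varphi_j^2F|^2\Big)^{1/2}\Big\|_{L_r}\\
&\le N\Big\|\Big(\sum_j(\cM\varphi_jF)^2\Big)^{1/2}\Big\|_{L_r}\le N\norm{F}_{L_r}.\qedhere
\end{align*}
\end{proof}

Lemma \ref{L2}, Proposition \ref{extra}, and the causality in Lemma \ref{cont} (i) give the following.

\begin{corollary}\label{Lr}
If $\hat a$ is admissible and $r\in(1,\infty)$, then $\hat bT$ is $N(d,\nu,r)$-stable on $L_r(J\times\bR^d)$ for every interval $J$.
\end{corollary}

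\section{A localization result}\label{sec-loc}

We now deduce local regularity from global estimates. The pressure is removed by a local Helmholtz decomposition, in the spirit of Wolf \cite{W}. One pressure term survives the cutoff, and we make it small by working on short time intervals.

\begin{proposition}\label{loc}
Let $s,q,q_0,\rho$ be as in Theorem \ref{main}, $K\ge1$, and $\tau_0\in(0,1]$. Let $a$ satisfy \eqref{ell} in $(-1,0)\times\bR^d$. Suppose that $bT$ is $K$-stable on $L_{q_0}(J\times\bR^d)$ and on $L_{s,q}(J\times\bR^d)$ for all intervals $J\subset(-1,0)$ with $|J|\le\tau_0$. Then there is $\delta_0=\delta_0(d,\nu,s,q,q_0,K)\in(0,1)$ with the following property. Let $u\in W^{0,2}_{q_0}(Q_1)^d\cap L_{s,1}(Q_1)^d$ satisfy $u_t-aD^2u+\nabla p=f$ and
\begin{equation}\label{ptw}
|f|+|\nabla\Div u|\le\delta_0|D^2u|+k^{1/2}|Du|+k|u|+f_0\quad\text{in }Q_1,
\end{equation}
where $1\le k\in L_\rho(B_1)$ and $0\le f_0\in L_{s,q}(Q_1)$. Then for $m\in\{1,q\}$,
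\[
\norm{D^2u}_{L_{s,q}(Q_{1/2})}\le N\norm{f_0}_{L_{s,q}(Q_1)}+N\tau_0^{-1-\frac d2(\frac1m-\frac1q)}\norm{u}_{L_{s,m}(Q_1)},
\]
where $N$ depends only on $d,\nu,s,q,q_0,K,\rho$, and $\norm{k}_{L_\rho(B_1)}$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of pairs $(\sigma,r)$ such that $(1/\sigma,1/r)$ lies on the segment from $(1/q_0,1/q_0)$ to $(1/s,1/q)$. Both exponents are nondecreasing along $\Sigma$. By Lemma \ref{cont} and complex interpolation of the inverses, $Tb$ is $N$-stable on $L_{\sigma,r}(J\times\bR^d)$ for all $(\sigma,r)\in\Sigma$. This constant and those below are uniform on $\Sigma$.

\noindent{\bf Step 1}: We derive an equation for the localized Hessian. Let $1/2\le R_1<R_2<1$, $\ell=R_2-R_1$, and $B=B_{R_2}$. For a vector field $w$ on $B$, let $\Lambda w$ be the function with mean zero such that
\[
\int_B\nabla\Lambda w\cdot\nabla\phi=\int_Bw\cdot\nabla\phi\quad\text{for all }\phi\in C^\infty(\overline B).
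\]
By the $L_r$ theory of the Neumann problem, $\Lambda$ is bounded from $W^j_r(B)$ to $W^{j+1}_r(B)$ for $j=0,1$. Moreover, $I-\nabla\Lambda$ annihilates gradients. Set
\[
F=aD^2u+f,\qquad v=u-\nabla\Lambda u,\qquad\pi=\Lambda F.
\]
By \eqref{weak}, $v_t=F-\nabla\pi$ in $(-1,0)\times B$.

Let $\tau=\varepsilon^2\ell^4\tau_0$, where $\varepsilon\in(0,1/2)$ will be fixed in Step 2. Take $J=(t_0-2\tau,t_0)\subset(-R_2^2,0)$. Choose a smooth $\eta(t)$ which vanishes near $t_0-2\tau$, equals $1$ for $t\ge t_0-\tau$, and satisfies $|\eta'|\le2/\tau$. Choose $\zeta\in C_0^\infty(B)$ with $\zeta=1$ on $B_{R_1}$ and $|D^j\zeta|\le N\ell^{-j}$ for $j\le3$. Both functions take values in $[0,1]$. Define
\[
w=\eta\big(\zeta u+(\Lambda u)\nabla\zeta\big)=\eta\zeta v+\nabla(\eta\zeta\Lambda u),\qquad U=D^2w=\eta\zeta D^2u+V.
\]
Then $U=D^2u$ in $(t_0-\tau,t_0)\times B_{R_1}$, and
\[
\norm{V(t)}_{L_r}\le N\ell^{-3}\norm{u(t)}_{W^1_r(B)}.
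\]
Since $Pw=P(\eta\zeta v)$, we have $\partial_tPw=P(\eta'\zeta v+\eta\zeta F+\eta\pi\nabla\zeta)$. Hence
\[
(\partial_t-\Delta)Pw=P(bU+f_1+h),\qquad f_1=\eta\zeta f-aV+\eta'\zeta v,\quad h=\eta\pi\nabla\zeta.
\]
Also $D^2(I-P)w=\cR g_1$, where $g_1=\nabla\Div w$. Therefore
\[
U=T(bU+f_1+h)+\cR g_1\quad\text{in }L_{q_0}(J\times\bR^d).
\]
By \eqref{ptw}, $|f_1|+|g_1|\le\delta_0|U|+Y$, where
\[
Y=1_B\big(f_0+k^{1/2}|Du|+k|u|+N|V|+2\tau^{-1}|v|\big).
\]
We can thus write $f_1=M_1U+f_2$ and $g_1=M_2U+g_2$, where $M_i(t,x)$ are measurable linear maps of norm at most $\delta_0$, and $|f_2|+|g_2|\le Y$. With $S=Tb+TM_1+\cR M_2$, we arrive at
\begin{equation}\label{Ueq}
(I-S)U=Tf_2+\cR g_2+Th.
\end{equation}
Using Lemma \ref{cont} (iii), we fix $\delta_0$ so that $S$ is $N$-stable on $L_{\sigma,r}(J\times\bR^d)$ for all $(\sigma,r)\in\Sigma$.

For $r\in[q_0,q]$ and a.e.\ $t\in J$, the definitions give
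\begin{align}
\norm{Y}_{L_r}&\le\norm{f_0}_{L_r(B)}+N\ell^{-3}\big\|k^{1/2}|Du|+k|u|\big\|_{L_r(B)}+N\tau^{-1}\norm{u}_{L_r(B)},\label{Y}\\
\norm{Dh}_{L_r}&\le N\ell^{-2}\norm{F}_{L_r(B)}\le N\ell^{-2}\big(\norm{D^2u}_{L_r(B)}+\norm{Y}_{L_r}\big).\label{Dh}
\end{align}
Putting one derivative on $h$ and one on the heat kernel, we also have, for $r\le r_1\le q$,
\begin{equation}\label{Th}
\norm{Th(t)}_{L_{r_1}}\le N\int_{t_0-2\tau}^t(t-t')^{-\frac12-\frac d2(\frac1r-\frac1{r_1})}\norm{Dh(t')}_{L_r}\,dt'.
\end{equation}

\noindent{\bf Step 2}: We prove an a priori estimate. Let $\Sigma'$ be the set of $(\sigma,r)\in\Sigma$ such that $D^2u\in L_{\sigma,r}(Q_R)$ for all $R<1$. Take $(\sigma,r)\in\Sigma'$. By \eqref{Ueq}, \eqref{Dh}, \eqref{Th} with $r_1=r$, and the inequality $\tau^{1/2}\ell^{-2}\le\varepsilon$,
\[
\norm{U}_{L_{\sigma,r}(J\times\bR^d)}\le N\varepsilon\norm{D^2u}_{L_{\sigma,r}(J\times B)}+N\norm{Y}_{L_{\sigma,r}(J\times B)}.
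\]
Let $m\in\{1,r\}$ and $\lambda=\tau_0^{-1-\frac d2(\frac1m-\frac1r)}$. By \eqref{Y}, Lemma \ref{interp}, \eqref{GN}, and Young's inequality, there is $n=n(d,\rho)$ such that, for a.e.\ $t$,
\[
\norm{Y}_{L_r}\le\norm{f_0}_{L_r(B)}+\varepsilon\norm{D^2u}_{L_r(B)}+N(\varepsilon)\ell^{-n}\lambda\norm{u}_{L_m(B)}.
\]
We use these bounds with $t_0=-j\tau$ for all integers $j$ with $0\le j\tau<R_1^2$. The intervals $J$ lie in $(-R_2^2,0)$, because $2\tau\le\ell\le R_2^2-R_1^2$. Each point belongs to at most two of them. Summing the $\sigma$-th powers and fixing $\varepsilon$ small, we obtain
\[
\norm{D^2u}_{L_{\sigma,r}(Q_{R_1})}\le\tfrac12\norm{D^2u}_{L_{\sigma,r}(Q_{R_2})}+N\norm{f_0}_{L_{\sigma,r}(Q_1)}+N\ell^{-n}\lambda\norm{u}_{L_{\sigma,m}(Q_1)}.
\]
For $R\in[1/2,1)$, the usual iteration over radii between $R$ and $(1+R)/2$ gives
\begin{equation}\label{apriori}
\norm{D^2u}_{L_{\sigma,r}(Q_R)}\le N\norm{f_0}_{L_{\sigma,r}(Q_1)}+N(1-R)^{-n}\lambda\norm{u}_{L_{\sigma,m}(Q_1)}.
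\end{equation}

\noindent{\bf Step 3}: We show that $\Sigma'=\Sigma$. By H\"older's inequality, $\Sigma'$ is an initial subinterval of $\Sigma$, and it contains $(q_0,q_0)$. For $m=1$, the right-hand side of \eqref{apriori} is bounded uniformly on $\Sigma$. Hence $\Sigma'$ is closed, by Fatou's lemma.

Now let $(\sigma,r)\in\Sigma'$ be different from $(s,q)$. Every later point $(\sigma_1,r_1)\in\Sigma$ close enough to it satisfies
\[
\frac1r-\frac1{r_1}\le\beta,\qquad\frac1{\sigma_1}\ge\frac\vartheta\sigma+\frac{1-\vartheta}s,\qquad\frac1\sigma-\frac1{\sigma_1}+\frac d2\Big(\frac1r-\frac1{r_1}\Big)<\frac12,
\]
with $\beta$ and $\vartheta$ from Lemma \ref{interp}. Since $u\in L_{s,1}$, the first two inequalities, \eqref{Y}, and Lemma \ref{interp} show that $Y\in L_{\sigma_1,r_1}$. The third, with \eqref{Dh} and \eqref{Th}, shows that $Th\in L_{\sigma_1,r_1}$. By \eqref{Ueq} and Lemma \ref{cont} (ii), $U\in L_{\sigma_1,r_1}(J\times\bR^d)$. As $R_1$ and $J$ are arbitrary, $(\sigma_1,r_1)\in\Sigma'$. Thus $\Sigma'=\Sigma$, and \eqref{apriori} with $(\sigma,r)=(s,q)$ is the assertion.
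\end{proof}

\section{A solvability result: proof of Theorem \ref{global}}\label{sec-global}

We prove the theorem in the following form. The level set argument is a variant of those of Caffarelli--Peral \cite{CP} and Shen \cite{Sh}.

\begin{proposition}\label{stable}
Under the assumptions of Theorem \ref{global}, with $\delta=\delta(d,\nu,s,q)$ small enough, $bT$ is $N(d,\nu,s,q)$-stable on $L_{s,q}(J\times\bR^d)$.
\end{proposition}

\begin{proof}
The assumptions are inherited by $\theta a+(1-\theta)I$, so we take $\theta=1$. We may assume that $t_2=0$ and $F\in C_0^\infty(J\times\bR^d)^d$. Set $U=TF$ and $f=F-bU$ in $J\times\bR^d$, and $U=f=0$ elsewhere. It suffices to show that $\norm{U}_{L_{s,q}}\le N\norm{f}_{L_{s,q}}$.

By the extrapolation theorem \cite[Theorem 2.5]{DK18}, there is $K_0=K_0(s,q)$ such that this follows once we prove
\begin{equation}\label{weighted}
\norm{U}_{L_q(\omega)}\le N\norm{f}_{L_q(\omega)}
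\end{equation}
for all weights $\omega=\omega(t)$ with $[\omega]_{A_q(\bR)}\le K_0$. Here $\omega$ also denotes the measure $\omega(t)\,dx\,dt$. Such an $\omega$ is a parabolic $A_q$ weight on $\bR^{d+1}$. By the reverse H\"older inequality, there are $q_2\in(1,q)$ and $\kappa\in(0,1)$ such that $\cM$ is bounded on $L_{q/q_2}(\omega)$ and
\begin{equation}\label{Ainf}
\omega(E)\le N(|E|/|C|)^\kappa\omega(C)
\end{equation}
for every parabolic dyadic cube $C$ and measurable $E\subset C$. These constants depend only on $d$, $q$, and $K_0$. Let $q_1=(1+q_2)/2$, $\bar q=(q+1)/\kappa$, and
\begin{align*}
\Psi_1&=(\cM|f|^{q_2})^{1/q_2}+\delta^{1/q_1-1/q_2}(\cM|U|^{q_2})^{1/q_2},\\
\Psi_2&=\big(\cM(|U|+|PF|+|f|)^{q_2}\big)^{1/q_2}.
\end{align*}

\noindent{\bf Step 1}: We claim that on each $Q_r(z_0)$, $z_0=(t_0,x_0)$, $t_0\le0$, we have $U=U_1+U_2$ with
\begin{equation}\label{decomp}
(|U_1|)_{Q_r(z_0)}\le N\inf_{Q_r(z_0)}\Psi_1,\qquad(|U_2|^{\bar q})^{1/\bar q}_{Q_r(z_0)}\le N\inf_{Q_r(z_0)}\Psi_2.
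\end{equation}
If $t_0\le t_1$, then $U=0$ there. Otherwise, let $Q=Q_{2r}(z_0)$. If $2r<R_0$, let $\hat a$ be the admissible matrix given for $Q$. If $2r\ge R_0$, let $\hat a=I$, and note that $|Q\cap(J\times\bR^d)|\le\delta|Q|$. In both cases $(1_J|a-\hat a|)_Q\le N\delta$. Set
\[
F_1=(I-\hat bT)^{-1}\big[1_Q\big(f+(a-\hat a)U\big)\big],\qquad U_1=TF_1,\qquad v=HP(F-F_1).
\]
By causality, $F_1=0$ for $t<t_0-4r^2$. Corollary \ref{Lr} and H\"older's inequality give
\begin{equation}\label{U1}
(|U_1|+|PF_1|)_Q\le N|Q|^{-1/q_1}\norm{F_1}_{L_{q_1}}\le N\inf_Q\Psi_1.
\end{equation}
This proves the first bound in \eqref{decomp}.

In $Q$ we have $U_2:=U-U_1=D^2v$ and $(I-\hat bT)(F-F_1)=0$. By \eqref{repr}, $v\in W^{1,2}_{q_1}(Q)$ is a divergence-free solution of $v_t-\hat aD^2v+\nabla p=0$ in $Q$. Let $l=l(x)$ be an affine vector field. Then $v-l$ solves the same equation, and $\nabla\Div(v-l)=0$. By Corollary \ref{Lr}, we may rescale and apply Proposition \ref{loc} with $\tau_0=1$, $k=1$, and $(\bar q,\bar q,q_1)$ in place of $(s,q,q_0)$. This gives
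\[
(|U_2|^{\bar q})^{1/\bar q}_{Q_r(z_0)}\le Nr^{-2}\sup_{t_0-4r^2<t<t_0}(|v(t)-l|)_{B_{2r}(x_0)}.
\]
Choose a time $t'$ at which the average of $|D^2v(t')|$ over $B_{2r}(x_0)$ is at most $(|D^2v|)_Q$. Let $l$ be the affine approximation of $v(t')$ given by the Poincar\'e inequality. Integrating $v_t$ from $t'$ to $t$, we bound the last right-hand side by $N(|D^2v|+|v_t|)_Q$. Since $v_t=\Delta v+PF-PF_1$ and $\Psi_1\le2\Psi_2$, the second bound in \eqref{decomp} follows from \eqref{U1}.

\noindent{\bf Step 2}: Let $\lambda>0$ and $A\ge1$. The set $\{\Psi_2>\lambda\}\cap\{t<0\}$ is open and has finite measure. It is therefore the disjoint union of its maximal parabolic dyadic cubes $C$. Up to a null set, it contains $\{|U|>A\lambda\}$. The parent of each $C$ contains a point where $\Psi_2\le\lambda$, and lies in a cylinder $Q_r(z_0)$ with $t_0\le0$ and $|Q_r|\le N|C|$. If $C$ contains a point where $\Psi_1\le A^{1-\bar q}\lambda$, then \eqref{decomp} and Chebyshev's inequality give
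\[
|C\cap\{|U|>A\lambda\}|\le\sum_{i=1}^2|C\cap\{|U_i|>A\lambda/2\}|\le NA^{-\bar q}|C|.
\]
Using \eqref{Ainf} and summing over $C$, we get
\[
\omega\{|U|>A\lambda\}\le NA^{-q-1}\omega\{\Psi_2>\lambda\}+\omega\{\Psi_1>A^{1-\bar q}\lambda\}.
\]
Integration against $\lambda^{q-1}d\lambda$ yields
\[
\norm{U}^q_{L_q(\omega)}\le NA^{-1}\norm{\Psi_2}^q_{L_q(\omega)}+A^{q\bar q}\norm{\Psi_1}^q_{L_q(\omega)}.
\]
Because $\omega$ depends only on $t$, $P$ is bounded on $L_q(\omega)$. Recalling that $F=f+bU$ and using the maximal inequality, we obtain
\[
\norm{U}^q_{L_q(\omega)}\le N\big(A^{-1}+A^{q\bar q}\delta^{q/q_1-q/q_2}\big)\norm{U}^q_{L_q(\omega)}+NA^{q\bar q}\norm{f}^q_{L_q(\omega)}.
\]
The left-hand side is finite, since $U\in L_\infty(J;L_q(\bR^d))$. Taking $A$ large and then $\delta$ small proves \eqref{weighted}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
By Proposition \ref{stable} and Lemma \ref{cont}, we can take $F=(I-bT)^{-1}f$ in \eqref{repr}. This gives a solution and the estimate. Conversely, every solution in the stated class has the form $u=HPF$, $\nabla p=(I-P)F$ with $F=u_t-\Delta u+\nabla p$. Hence it is unique.
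\end{proof}

\section{Stokes systems near the boundary and proof of Theorem \ref{main}}\label{sec-main}

We flatten the boundary by a chart that preserves the normal direction, as in \cite{DKw2}, and then reflect, as in \cite{DKP}. All resulting errors are of the form allowed in \eqref{ptw}.

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step 1}: We flatten the boundary. By \eqref{chart}, $\Phi$ is bi-Lipschitz. Since $\rho>d/2$, it is $C^1$ up to the boundary and
\[
k:=1+|D^2\Phi|^2+|D^3\Phi|\in L_\rho(B_2^+).
\]
Set $\tilde a=a\circ\Phi$ and $\tilde u=(D\Phi)^\top(u\circ\Phi)$. As $q_0\le\rho$, the H\"older and Sobolev inequalities show that multiplication by $D\Phi$ is bounded on $W^1_{q_0}(B_1^+)$ and on $W^2_{q_0}(B_1^+)$. Hence $u\circ\Phi$ and $\tilde u$ belong to $W^{0,2}_{q_0}(Q_1^+)$. With $M=((D\Phi)^\top)^{-1}$, we have $u\circ\Phi=M\tilde u$ and $\nabla_x=M\nabla_y$. Moreover, $|M-I|\le N\delta$, $|DM|\le Nk^{1/2}$, and $|D^2M|\le Nk$. The product rule gives
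\begin{equation}\label{chain}
|(D^2u)\circ\Phi-D^2\tilde u|\le N(d)\big(\delta|D^2\tilde u|+k^{1/2}|D\tilde u|+k|\tilde u|\big).
\end{equation}
The map $w\mapsto(D\Phi)^\top(w\circ\Phi)$ takes gradients to gradients. By \eqref{weak}, $\tilde u_t-\tilde aD^2\tilde u+\nabla\tilde p=\tilde f$ in $Q_1^+$, where
\[
\tilde f=(D\Phi)^\top\big((aD^2u+f)\circ\Phi\big)-\tilde aD^2\tilde u.
\]
It follows from \eqref{chain} that, with $N_1=N_1(d,\nu)\ge1$,
\begin{equation}\label{errors}
|\tilde f|+|\nabla\Div\tilde u|\le N_1\big(\delta|D^2\tilde u|+k^{1/2}|D\tilde u|+k|\tilde u|+(|f|+|Dg|)\circ\Phi\big).
\end{equation}
On $\{y_d=0\}$, the vector $D_d\Phi$ is normal to $\Gamma$. Thus \eqref{lions} gives $\tilde u_d=0$ and
\[
D_d\tilde u_l-D_l\tilde u_d=D_d\Phi_i\,D_l\Phi_j\,(D_iu_j-D_ju_i)\circ\Phi=0
\]
there. Hence $D_d\tilde u_l=0$ on $\{y_d=0\}$ for $l<d$.

\noindent{\bf Step 2}: We reflect. Let $O=\diag(1,\ldots,1,-1)$. For $y_d<0$, set
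\[
\tilde u(t,y)=O\tilde u(t,Oy),\quad\tilde f(t,y)=O\tilde f(t,Oy),\quad\tilde a(t,y)=O\tilde a(t,Oy)O,
\]
and extend $k$ and $(|f|+|Dg|)\circ\Phi$ evenly. The boundary conditions show that $\tilde u\in W^{0,2}_{q_0}(Q_1)$, and \eqref{errors} holds in $Q_1$. For each $\psi$, the field in \eqref{weak} has a potential in $W^1_{q_0}(B_1^+)$. The even extension of this potential is a potential for the reflected field. So the equation for $\tilde u$ holds in $Q_1$.

\noindent{\bf Step 3}: We extend the coefficients. Take $\chi\in C_0^\infty(B_{3/2})$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and let $a^*=\chi\tilde a+(1-\chi)I$. Let $t_0\in(-1,0]$ and $r<\delta R_0$, and suppose that $B_r(x_0)$ meets $B_{3/2}$. If this ball does not meet $\{y_d=0\}$, we use Assumption \ref{ass} (i) or its mirror image. Otherwise $B_r(x_0)\subset B_{2r}(x_0',0)\subset B_2$, and we use Assumption \ref{ass} (ii). Here we note that the extension in Step 2 preserves types (a) and (b) when $e=e_d$. In both cases there is an admissible $\hat a$ with $(|\tilde a-\hat a|)_{Q_r(t_0,x_0)}\le N\delta$. The matrix $\hat a^*=\chi(x_0)\hat a+(1-\chi(x_0))I$ is admissible, and
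\[
(|a^*-\hat a^*|)_{Q_r(t_0,x_0)}\le N(\delta+r)\le N_2(d,\nu)\delta.
\]
If $B_r(x_0)$ does not meet $B_{3/2}$, the same bound holds with $\hat a^*=I$.

Let $\delta_1$ be the smaller of the two values of $\delta$ in Proposition \ref{stable} for the pairs $(s,q)$ and $(q_0,q_0)$. Let $K$ be the larger of the two stability constants, and let $\delta_0$ be given by Proposition \ref{loc}. Fix $\delta\in(0,1/2)$ with $N_1\delta\le\delta_0$ and $N_2\delta\le\delta_1$. Then Proposition \ref{loc} applies to $a^*$ and $\tilde u$, with $\tau_0=\delta_1\delta^2R_0^2$ and with $N_1^2k$ in place of $k$. It bounds $\norm{D^2\tilde u}_{L_{s,q}(Q_{1/2})}$ by the right-hand side of \eqref{main-est}. Finally, \eqref{chain}, Lemma \ref{interp}, and \eqref{GN} give
\[
\norm{D^2u}_{L_{s,q}(\hQ_{1/2})}\le N\norm{D^2\tilde u}_{L_{s,q}(Q_{1/2})}+N\norm{\tilde u}_{L_{s,1}(Q_{1/2})},
\]
and \eqref{main-est} follows.
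\end{proof}

\begin{remark}
(i) The list (a)--(c) was needed in Section \ref{sec-layer} only to verify the hypotheses of Proposition \ref{extra}. In Assumption \ref{ass} (i), one may allow every $\hat a$ that satisfies those hypotheses, with a fixed $K$, in some orthogonal coordinates. Then $\delta$ and $N$ also depend on $K$.

(ii) The proof of Lemma \ref{L2} for type (b) works for every measurable $\mu(t,x)$. Hence, if $a=\mu(t,x)I$ and $s=q=q_0=2$, then \eqref{main-est} holds with $R_0=1$ and without Assumption \ref{ass}.
\end{remark}

\section{Counterexamples and proof of Theorem \ref{counter}}\label{sec-counter}

We first find a periodic matrix for which the homogeneous system has a bounded, nonconstant solution in $\bR^{d+1}$. We then rescale this solution and cut it off.

\begin{proof}[Proof of Theorem \ref{counter}]
{\bf Step 1}: For $\varepsilon\in(0,1)$, let $A(y)=\diag(\alpha(y),\ldots,\alpha(y),c(y))$ have period $L=2\varepsilon+2\varepsilon^2$. On $(0,L)$ it consists of four consecutive layers:
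\[
\begin{array}{c|cccc}
\text{length}&\varepsilon&\varepsilon^2&\varepsilon&\varepsilon^2\\ \hline
\alpha&1&1&2&2\\
c&1&\varepsilon^3&2&\varepsilon^3
\end{array}
\]
For $\omega\in[4,5]$, consider
\begin{equation}\label{ansatz}
u=e^{i\omega t+ix_1}\big(iw(x_d),0,\ldots,0,v(x_d)\big),\qquad p=e^{i\omega t+ix_1}h(x_d).
\end{equation}
With $\sigma=\varepsilon w'$, the system \eqref{stokes} with $a=A(x_d)$ and $f=g=0$ becomes
\begin{equation}\label{ode}
v'=w,\quad w'=\frac\sigma\varepsilon,\quad\sigma'=\frac\varepsilon c\big(h+(\alpha+i\omega)w\big),\quad h'=\frac c\varepsilon\sigma-(\alpha+i\omega)v.
\end{equation}
Its monodromy matrix $M_\varepsilon(\omega)$ is a product of four matrix exponentials. As $\varepsilon\to0$, the four exponents converge, uniformly in $\omega$, to matrices whose square is zero. In the limit, the layer of length $\varepsilon$ with $\alpha=j$ acts by
\[
(w,h)\mapsto(w+\sigma,h+j\sigma),
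\]
and the layer of length $\varepsilon^2$ with $\alpha=j$ acts by
\[
\sigma\mapsto\sigma+X_j,\qquad X_j:=h+(j+i\omega)w.
\]
The remaining variables are unchanged. Let $z=3+i\omega$. In the coordinates $(X_1,X_2,\sigma)$, the four maps successively add $(z-1,z,0)\sigma$, $(0,0,X_1)$, $(z,z+1,0)\sigma$, and $(0,0,X_2)$. Hence the limit $M_0(\omega)$ fixes $v$ and acts on $(X_1,X_2,\sigma)$ by the matrix
\[
\begin{pmatrix}
z+1&0&z^2+z-1\\
z+1&1&z^2+2z\\
z+2&1&z^2+3z
\end{pmatrix},
\]
whose characteristic polynomial is $\mu^3-(z^2+4z+2)\mu^2+(z^2+4z+3)\mu-1$.

For $\mu=e^{-i\theta}$ and $(\omega,\theta)\in[4,5]\times[1/100,\pi]$, set
\[
\Xi_\varepsilon(\omega,\theta)=-\frac{\det(\mu I-M_\varepsilon(\omega))}{\mu(\mu-1)^2}.
\]
As $\varepsilon\to0$, these continuous functions converge uniformly to
\[
\Xi_0=(z+2)^2-\frac{(\mu+1)^2}\mu-\frac\mu{\mu-1}
=\Big(\frac{45}2-\omega^2-2\cos\theta\Big)+i\Big(10\omega-\frac12\cot\frac\theta2\Big).
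\]
The real part of $\Xi_0$ is positive for $\omega=4$ and negative for $\omega=5$. The imaginary part is negative for $\theta=1/100$ and positive for $\theta=\pi$. We fix $\varepsilon$ so small that $\Xi_\varepsilon$ has the same signs on the four sides. By the Poincar\'e--Miranda theorem, $\Xi_\varepsilon$ has a zero $(\omega,\theta)$.

For this $\omega$, the system \eqref{ode} has a nonzero solution which is multiplied by $e^{-i\theta}$ over each period. In particular, $v\in W^3_\infty(\bR)$, $h\in W^1_\infty(\bR)$, and $|v|$ is periodic. Also $v\not\equiv0$, since otherwise \eqref{ode} would force $w=\sigma=h=0$.

\noindent{\bf Step 2}: For $k\ge2$, let $I_k=(2^{-k-1},2^{-k})$. Take a real $\chi_k\in C_0^\infty(I_k)$ equal to $1$ on the middle half of $I_k$. Define $a(y)=A(n_ky)$ on $I_k$, with $n_k$ chosen below, and $a=I$ elsewhere. This matrix takes four values and satisfies \eqref{ell} with $\nu=\min\{\varepsilon^3,1/2\}$. Writing $n=n_k$ and $v_k(y)=n^{-2}\chi_k(y)v(ny)$, we set
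\begin{align*}
u^k&=\operatorname{Re}\Big[e^{i\omega n^2t+inx_1}\big(in^{-1}v_k'(x_d),0,\ldots,0,v_k(x_d)\big)\Big],\\
p^k&=\operatorname{Re}\Big[e^{i\omega n^2t+inx_1}n^{-1}\chi_k(x_d)h(nx_d)\Big].
\end{align*}
Then $\Div u^k=0$. Let $f^k=u^k_t-aD^2u^k+\nabla p^k$. By Step 1 and scaling, the terms of $f^k$ in which no derivative falls on $\chi_k$ cancel. Hence
\[
|u^k|\le N_kn^{-2},\qquad|Du^k|+|p^k|+|f^k|\le N_kn^{-1},
\]
where $N_k$ is independent of $n$. On the other hand,
\[
D_1^2u^k_d=-\chi_k(x_d)\operatorname{Re}\big[e^{i\omega n^2t+inx_1}v(nx_d)\big].
\]
Integrate its modulus first in $x_1$, and use that $|v|$ is periodic and nonzero. For all large $n$ we get $\norm{D^2u^k}_{L_1(Q^+_{1/2})}\ge c_02^{-k}$, with $c_0>0$ independent of $k$ and $n$. We choose such an $n_k$ with $n_k\ge4^kN_k$, and multiply $(u^k,p^k,f^k)$ by $2^k/c_0$.
\end{proof}

\begin{remark}
The matrix $A(nx_d)$ satisfies Assumption \ref{ass} for every $\delta$, with $R_0=\varepsilon^2/(4n)$. Keeping $k$ fixed in Step 2 and letting $n\to\infty$, we see that the factor $R_0^{-2}$ in \eqref{main-est} with $m=q$ cannot be replaced by $o(R_0^{-2})$.
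\end{remark}

\begin{remark}\label{systems}
For $\kappa>0$, the system
\[
u_t-a_{ij}(x_d)D_{ij}u-\kappa\nabla\Div u=f
\]
satisfies the Legendre ellipticity condition. Take $a=A$ and $f=0$, and use \eqref{ansatz} with $p=-\kappa\Div u$. We obtain \eqref{ode} with the first and last equations replaced by
\[
v'=w-h/\kappa,\qquad(1+c/\kappa)h'=c\sigma/\varepsilon-(\alpha+i\omega)v.
\]
For the fixed $\varepsilon$, the monodromy matrix tends to $M_\varepsilon(\omega)$ uniformly as $\kappa\to\infty$. So for a large $\kappa$, Step 1 gives a solution with $v,w\in W^2_\infty(\bR)$ and $|v|+|w|$ periodic and nonzero. The real parts of $n^{-2}\chi_k(x_d)u(n^2t,nx)$ then show, as in Step 2, that the interior $W^{1,2}_q$-estimate for this system fails for every $q$. Dropping the factor $e^{i\omega t}$ and replacing $a_{11}$ by $a_{11}+i\omega$, we reach the same conclusion for a strongly elliptic system with complex coefficients, and thus for a real one of twice the size.
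\end{remark}

We end by showing that the condition $\rho\ge q$ in Theorem \ref{main} is sharp.

\begin{proposition}\label{sharp}
Let $d/2<\rho<q$ and $\delta\in(0,1/2)$. There are $\Phi\in W^3_\rho(B_2^+)^d$ satisfying \eqref{chart} and a bounded stationary solution $u\in W^2_\rho(\Omega_1)^d$ of \eqref{stokes}--\eqref{lions}, with $a=I$ and $f=g=p=0$, such that $D^2u\notin L_q(\Omega_{1/2})$.
\end{proposition}

\begin{proof}
Choose $\gamma\in(3-2/\rho,3-2/q)\subset(1,3)$ with $\gamma\ne2$. Let $\Phi$ act on $w=y_1+iy_d$ by $\phi(w)=w+\varepsilon w^\gamma$ and leave the other variables fixed. Then $\Phi\in W^3_\rho$, and \eqref{chart} holds for small $\varepsilon$ because $\phi$ is conformal. The function $h(x)=\operatorname{Re}\phi^{-1}(x_1+ix_d)$ is harmonic and has zero normal derivative on $\Gamma$. Hence $u=\nabla h$ is a bounded solution. Near $w=0$, $|D^2u|$ is comparable to the modulus of
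\[
(\phi^{-1})'''\circ\phi=-\phi'''(\phi')^{-4}+3(\phi'')^2(\phi')^{-5},
\]
and hence to $|w|^{\gamma-3}$. This function belongs locally to $L_\rho$ but not to $L_q$.
\end{proof}

\end{document}
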